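\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\inte}{\mathbf{Z}}
\newcommand{\tor}{\mathbf{T}}
\newcommand{\expe}{\mathbf{E}\,}
\newcommand{\probs}{\mathcal{P}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\dimf}{\dim_{\mathrm{F}}}
\newcommand{\dimfm}{\dim_{\mathrm{FM}}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Explicit null sets for the modified Fourier dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekstr\"om, Persson and Schmeling proved that the measures of modified Fourier
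dimension at least $s$ are determined by their common null sets. We show that
an explicit class of null sets suffices, namely the sets where a positive
measure with Fourier transform in a weighted $L^1$-space has infinite density.
Up to an arbitrarily small loss in the exponent, every Borel set that is null
for all measures with a given power decay lies in a single set of this kind.
This gives a covering formula for the modified Fourier dimension of any Borel
set. Positivity is essential: we construct a compact subset of $\rea^d$ of
modified Fourier dimension $0$ that supports a signed measure with Fourier
decay of every order less than $d/2$. Finally we find the level of the Borel
hierarchy at which the Fourier dimension ceases to be finitely stable, and
split $\rea^d$ into two sets of Fourier dimension $0$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a finite Borel measure on $\rea^d$, with Fourier transform
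	$$
	\widehat\mu(\xi) = \int e^{-2\pi i \xi \cdot x} \intd{\mu}(x).
	$$
Write $f \lesssim g$ if $|f|$ is bounded by a constant multiple of $|g|$, and
write $\probs(A)$ for the Borel probability measures $\mu$ with $\mu(A) = 1$.
The \emph{Fourier dimensions} of $\mu$ and of a Borel set $A$ are
	\begin{align*}
	\dimf \mu &= \sup\left\{ s \in [0, d]; \,
	\widehat\mu(\xi) \lesssim |\xi|^{-s/2} \right\}, \\
	\dimf A &= \sup\left\{ \dimf \mu; \, \mu \in \probs(A) \right\}.
	\end{align*}
Having found that $\dimf$ is not countably stable, Ekstr\"om, Persson and
Schmeling \cite{EPS} introduced the \emph{modified Fourier dimensions}
	\begin{align*}
	\dimfm \mu &= \sup\left\{ \dimf \nu; \, \nu \in \probs(\rea^d), \,
	\mu \ll \nu \right\}, \\
	\dimfm A &= \sup\left\{ \dimf \nu; \, \nu \in \probs(\rea^d), \,
	\nu(A) > 0 \right\}.
	\end{align*}
Their main theorem about these \cite[Theorem~20]{EPS} concerns the classes
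	\begin{align*}
	\mathcal{C}_s &= \left\{ \mu \in \probs(\rea^d); \, \mu \ll \nu
	\text{ for some } \nu \in \probs(\rea^d) \text{ with }
	\widehat\nu(\xi) \lesssim |\xi|^{-s/2} \right\}, \\
	\mathcal{M}_s &= \left\{ \mu \in \probs(\rea^d); \,
	\dimfm \mu \geq s \right\}.
	\end{align*}
It says that a probability measure belongs to one of these classes as soon as it
vanishes on all sets on which the whole class vanishes. The null sets are here
defined by means of the class that they characterise, and the theorem does not
say what they are. The main purpose of this paper is to identify them.

\begin{definition}
For a finite Borel measure $\sigma$ on $\rea^d$ and $s \geq 0$, let
	$$
	D(\sigma) = \left\{ x \in \rea^d; \,
	\lim_{r \to 0} \frac{\sigma(B(x, r))}{r^d} = \infty \right\},
	\qquad
	J_s(\sigma) = \int \frac{|\widehat\sigma(\xi)|}{(1 + |\xi|)^{s/2}} \intd{\xi}.
	$$
\end{definition}

In Section~\ref{secmeas} we show that for a probability measure $\mu$,
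	\begin{equation} \label{introeq1}
	\mu \in \mathcal{C}_s \iff
	\mu(D(\sigma)) = 0 \text{ whenever } J_s(\sigma) < \infty
	\end{equation}
(Theorem~\ref{measthm}). This implies the theorem just quoted, and it holds for
much more general rates of decay than powers.

In Section~\ref{secsets} we prove the main result, which is that there are
essentially no other null sets. If a Borel set is annihilated by
$\mathcal{C}_s$ and $t > s$, then it is contained in a single set $D(\sigma)$
with $J_t(\sigma) < \infty$ (Theorem~\ref{setthm}). Consequently
	\begin{equation} \label{introeq2}
	\dimfm A = \min\big( d, \, \inf\{ s \geq 0; \, A \subset D(\sigma)
	\text{ for some } \sigma \text{ with } J_s(\sigma) < \infty \} \big)
	\end{equation}
for every Borel set $A$. Like Frostman's lemma, this equates a supremum over
measures with an infimum over coverings. It also follows that every Borel set
lies in a $G_\delta$-set of the same modified Fourier dimension.

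The measure $\nu$ in the definition of $\mathcal{C}_s$ is positive, and in
Section~\ref{secsigned} we show that the null sets change completely if it is
allowed to be signed. There is a compact set $K$ with $\dimfm K = 0$ that
supports a non-zero signed measure $\rho$ with
$\widehat\rho(\xi) \lesssim |\xi|^{-s/2}$ for all $s < d$
(Theorem~\ref{signedthm}). Thus admitting signed measures in the definition of
$\dimf$ can raise the dimension of a compact set from $0$ to $d$.

Section~\ref{secstab} sharpens the stability results of \cite{EPS}. We extend
the sufficient condition given there, and deduce that
$\dimf(A \cup B) = \max(\dimf A, \dimf B)$ if one of the two Borel sets is both
$F_\sigma$ and $G_\delta$. On the other hand, $\rea^d$ is the disjoint union of
an $F_\sigma$-set and a $G_\delta$-set, both of Fourier dimension $0$.

\subsection{Previous work}
The model for \eqref{introeq1} is the theorem of Lyons \cite{lyons} that a
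measure on the circle has Fourier coefficients tending to $0$ if and only if it
annihilates the \emph{Weyl sets}, an explicit class defined in terms of
distribution mod $1$. For power decay, we know of no characterisation beyond the
one in \cite{EPS}.

Upper bounds for the Fourier dimension are often proved by expanding
non-negative functions in Fourier series and applying the Borel--Cantelli lemma,
see for instance Cai and Hambrook \cite{CH}. The easy half of \eqref{introeq2}
is a form of this method, and the other half says that in this form it always
gives the exact value of $\dimfm$. Le\'on and Vergara \cite{LV} estimate
capacities of compact sets that are defined by weighted $L^p$-norms of Fourier
transforms. Their test functions may be negative outside the set, whereas
non-negativity everywhere is what corresponds to $\dimfm$.

Piatetski-Shapiro found a compact set that supports a non-zero distribution
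with Fourier coefficients tending to $0$, but no such measure. Lev and Olevskii
\cite{LO} proved the same for coefficients in $\ell^q$, $q > 2$, and their paper
describes the history. Theorem~\ref{signedthm} is a phenomenon of this kind
between signed and positive measures. It has no counterpart for mere convergence
to $0$, since that property passes from $\rho$ to its total variation.

Ekstr\"om \cite{ekstrom} showed that $\dimf$ is not finitely stable, by finding
for each $s > \sqrt{3} - 1$ two sets of Fourier dimension at most $s$ whose
union has full measure in $[0, 1]$. Example~\ref{splitex} uses his construction,
with other parameters and a different estimate, to bring both dimensions down
to $0$.

\subsection{Some remarks}
Measures are finite, Borel and positive unless they are called signed. Lebesgue
measure is denoted by $\lambda$, and $\mu(f)$ means $\int f \intd{\mu}$. A
\emph{test function} is a real $C^\infty$-function with compact support.

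A \emph{rate} is a bounded, continuous and even function
$w \colon \rea^d \to (0, \infty)$ for which there are constants $C, N \geq 0$
such that
	\begin{equation} \label{rateeq}
	w(\xi + \eta) \leq C (1 + |\eta|)^N w(\xi)
	\qquad \text{for all } \xi, \eta.
	\end{equation}
Examples are $w_s(\xi) = (1 + |\xi|)^{-s/2}$ and $1 / \log(2 + |\xi|)$. For a
signed measure or an integrable function $\rho$, let
	$$
	\| \rho \|_w = \sup_\xi \frac{|\widehat\rho(\xi)|}{w(\xi)}, \qquad
	J_w(\rho) = \int |\widehat\rho(\xi)| \, w(\xi) \intd{\xi},
	$$
so that $J_s = J_{w_s}$. If $f$ is continuous and both $f$ and $\widehat f$ are
integrable, then Fourier inversion gives
	\begin{equation} \label{paireq}
	|\rho(f)| \leq \| \rho \|_w \, J_w(f).
	\end{equation}

The measure $\sigma$ in \eqref{introeq2} need not live on $A$. For example, let
$\chi \geq 0$ be a test function on $\rea$ that equals $1$ on $[-1, 1]$, and let
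$\sigma$ have density $|x_1|^{-a} \prod_i \chi(x_i)$, where $0 < a < 1$. Then
$J_s(\sigma) < \infty$ for $s > 2a$ and $D(\sigma)$ contains
$\{ 0 \} \times [-1, 1]^{d - 1}$. Letting $a \to 0$ recovers the fact that this
set has modified Fourier dimension $0$.

\section{Null sets of measures with prescribed decay} \label{secmeas}
Fix a rate $w$. This section is devoted to the following theorem, of which
\eqref{introeq1} is the case $w = w_s$.

\begin{theorem} \label{measthm}
For $\mu \in \probs(\rea^d)$ the following are equivalent.
\begin{enumerate}[i)]
\item
There is some $\nu \in \probs(\rea^d)$ such that $\mu \ll \nu$ and
$\widehat\nu \lesssim w$.
\item
$\mu(D(\sigma)) = 0$ for every measure $\sigma$ with $J_w(\sigma) < \infty$.
\end{enumerate}
\end{theorem}

The first lemma is a version of \cite[Lemma~1]{EPS}. It is needed again in
Section~\ref{secsets} and Section~\ref{secstab}.

\begin{lemma} \label{cutlemma}
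For every test function $\chi$ there is a constant $M = M_w(\chi)$ such that
	$$
	\max\big( \| \chi\rho \|_w, \, |\rho(\chi)| \big) \leq M \| \rho \|_w,
	\qquad
	\max\big( J_w(\chi f), \, |\lambda(\chi f)| \big) \leq M J_w(f)
	$$
for all signed measures $\rho$ and all test functions $f$.

\begin{proof}
Since $\widehat{\chi\rho} = \widehat\chi * \widehat\rho$ and
$\widehat{\chi f} = \widehat\chi * \widehat f$, the bounds for
$\| \chi\rho \|_w$ and $J_w(\chi f)$ follow from \eqref{rateeq}, with the
constant $C \int |\widehat\chi(\eta)| (1 + |\eta|)^N \intd{\eta}$. The other two
follow from \eqref{paireq}, with the constants $J_w(\chi)$ and $\| \chi \|_w$.
The last of these is finite because $1 / w$ grows at most polynomially, again by
\eqref{rateeq}.
\end{proof}
\end{lemma}

\begin{lemma} \label{easylemma}
If $\nu$ and $\sigma$ are measures such that $\widehat\nu \lesssim w$ and
$J_w(\sigma) < \infty$, then $\nu(D(\sigma)) = 0$.

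\begin{proof}
Let $\varphi \geq 0$ be a test function that is at least $1$ on the unit ball,
and let $\varphi_n(x) = n^d \varphi(nx)$. Then
$\sigma * \varphi_n(x) \geq n^d \sigma(B(x, 1/n))$, which tends to infinity on
$D(\sigma)$. By \eqref{paireq},
	$$
	\nu(\sigma * \varphi_n) \leq \| \nu \|_w \, \lambda(\varphi) \, J_w(\sigma)
	$$
for all $n$, so the claim follows from Fatou's lemma.
\end{proof}
\end{lemma}

\subsection{Thin sets}
Let $\mathcal{B}_w$ be the set of measures $\nu$ with $\| \nu \|_w \leq 1$. For
Borel sets $E$, let
	$$
	\capa_w E = \sup\{ \nu(E); \, \nu \in \mathcal{B}_w \}.
	$$

\begin{definition}
A set is \emph{$w$-thin} if for every $\varepsilon > 0$ it is contained in an
open set $U$ with $\capa_w U < \varepsilon$.
\end{definition}

Since $\capa_w$ is countably subadditive, a countable union of $w$-thin sets is
$w$-thin. The next lemma is a separation argument of a familiar type (compare
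\cite{yan}).

\begin{lemma} \label{seplemma}
Let $\mathcal{F}$ be a non-empty convex set of test functions that is closed
under addition of non-negative test functions, and let
$c = \inf_{f \in \mathcal{F}} J_w(f)$. Then there is some
$\nu \in \mathcal{B}_w$ such that $\nu(f) \geq c$ for all $f \in \mathcal{F}$.

\begin{proof}
If $c = 0$, take $\nu = 0$. Otherwise, $\mathcal{F}$ is disjoint from the open
ball of radius $c$ for the norm $J_w$. By the Hahn--Banach theorem there is a
linear functional $L$ on the test functions such that $|L(f)| \leq J_w(f)$ for
all $f$ and $L \geq c$ on $\mathcal{F}$. If $f \in \mathcal{F}$ and $g \geq 0$
then $L(f + tg) \geq c$ for all $t > 0$, so $L(g) \geq 0$. Thus $L$ is given by
a locally finite positive measure $\nu$.

Let $\chi = \theta * \theta$, where $\theta \geq 0$ is an even test function
with $\lambda(\theta^2) = 1$. Then $\widehat\chi \geq 0$ and
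$0 \leq \chi \leq \chi(0) = \lambda(\widehat\chi) = 1$. For $\xi \in \rea^d$ and
$\alpha \in \rea$, the function
$f_R(x) = \chi(x / R) \cos(2\pi \xi \cdot x - \alpha)$ satisfies
	$$
	\nu(f_R) \leq J_w(f_R) \leq \int \widehat\chi(\eta) \,
	\frac{w(\xi + \eta / R) + w(-\xi + \eta / R)}{2} \intd{\eta},
	$$
and the right side tends to $w(\xi)$ as $R \to \infty$. With $\xi = 0$ and
$\alpha = 0$, Fatou's lemma shows that $\nu$ is finite. Dominated convergence
then gives $\int \cos(2\pi \xi \cdot x - \alpha) \intd{\nu}(x) \leq w(\xi)$ for
all $\xi$ and $\alpha$, that is, $\nu \in \mathcal{B}_w$.
\end{proof}
\end{lemma}

Applied to the test functions that majorise the indicator function of a compact
set $K$, the lemma and \eqref{paireq} give
	\begin{equation} \label{capeq}
	\capa_w K = \inf\{ J_w(f); \, f \text{ is a test function}, \,
	f \geq 1_K \text{ on } \rea^d \}.
	\end{equation}

\begin{lemma} \label{thinlemma}
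If $E$ is $w$-thin, then there is a $G_\delta$-set $G$ and a measure $\sigma$
such that $E \subset G \subset D(\sigma)$ and $J_w(\sigma) < \infty$.

\begin{proof}
For $n \geq 1$, let $\chi_n \geq 0$ be a test function that equals $1$ on the
open ball $B(0, n)$, and let $U_n \supset E$ be an open set such that
$M_w(\chi_n) \capa_w U_n < 2^{-n}$. Write $U_n$ as an increasing union of
compact sets $K_j$. By \eqref{capeq} and Lemma~\ref{cutlemma} there are test
functions $f_j \geq 1_{K_j}$ such that
	$$
	\lambda(\chi_n f_j) \leq 2^{-n} \qquad \text{and} \qquad
	J_w(\chi_n f_j) \leq 2^{-n}.
	$$
The measures $\chi_n f_j \lambda$ are supported in a fixed compact set, so along
a subsequence they converge weak-$*$ to a measure $\sigma_n$, with pointwise
convergence of the Fourier transforms. The mass of $\sigma_n$ is at most
$2^{-n}$, and so is $J_w(\sigma_n)$ by Fatou's lemma. Moreover, $\sigma_n$
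dominates the restriction of $\lambda$ to the open set $U_n \cap B(0, n)$.

Let $\sigma = \sum_n \sigma_n$ and $G = \bigcap_n U_n$. Then
$J_w(\sigma) \leq 1$. A point $x \in G$ lies in $U_n \cap B(0, n)$ for
infinitely many $n$, so for every $m$ it has a neighbourhood on which
$\sigma \geq m \lambda$. Hence $x \in D(\sigma)$.
\end{proof}
\end{lemma}

\subsection{Proof of Theorem~\ref{measthm}}
The decomposition of $\mu$ below is the one used in \cite[Lemma~23]{EPS}.

\begin{proof}[Proof of Theorem~\ref{measthm}]
Lemma~\ref{easylemma} shows that \emph{i)} implies \emph{ii)}. Assume
\emph{ii)}. Then $\mu$ annihilates all $w$-thin Borel sets by
Lemma~\ref{thinlemma}.

For $\nu \in \mathcal{B}_w$, let $a(\nu)$ be the mass of the part of $\mu$ that
is absolutely continuous with respect to $\nu$. If $(\nu_k)_{k \geq 1}$ is a
maximising sequence for $a$, then $a$ attains its maximum at
$\nu = \sum_k 2^{-k} \nu_k \in \mathcal{B}_w$. Let $\mu'$ be the singular part
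of $\mu$ with respect to this $\nu$. It is singular to every
$\kappa \in \mathcal{B}_w$, since otherwise $a((\nu + \kappa) / 2) > a(\nu)$. It
is enough to show that $\mu' = 0$, for then \emph{i)} holds with the
normalisation of $\nu$.

For $n \geq 1$, let $\mathcal{F}_n$ consist of the test functions $f \geq 0$
such that
	$$
	\int \max(1 - f, 0) \intd{\mu'} < 2^{-n}.
	$$
Lemma~\ref{seplemma} applies to $\mathcal{F}_n$, and gives a measure
$\kappa \in \mathcal{B}_w$. Since $\kappa \perp \mu'$, there is a compact set
$K$ with $\kappa(K) = 0$ and $\mu'(K^c) < 2^{-n}$. All test functions
$f \geq 1_K$ belong to $\mathcal{F}_n$, and among them $\kappa(f)$ takes
arbitrarily small values. Hence the infimum of $J_w$ over $\mathcal{F}_n$ is $0$.

Choose $f_n \in \mathcal{F}_n$ with $J_w(f_n) < 2^{-n}$ and let
$U_n = \{ f_n > 1/2 \}$. Then
	$$
	\capa_w U_n \leq 2^{1 - n} \qquad \text{and} \qquad
	\mu'(U_n^c) \leq 2^{1 - n}.
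	$$
The set $E = \bigcap_m \bigcup_{n \geq m} U_n$ is $w$-thin by the first
inequality, so $\mu'(E) \leq \mu(E) = 0$. By the second inequality
$\mu'(E^c) = 0$. Thus $\mu' = 0$.
\end{proof}

Since $\mathcal{M}_s = \bigcap_{0 \leq t < s} \mathcal{C}_t$ for $s \in (0, d]$,
the theorem has the following consequence.

\begin{corollary}
Let $s \in (0, d]$ and $\mu \in \probs(\rea^d)$. Then $\dimfm \mu \geq s$ if and
only if $\mu(D(\sigma)) = 0$ for every measure $\sigma$ such that
$J_t(\sigma) < \infty$ for some $t \in [0, s)$.
\end{corollary}

\section{The modified Fourier dimension of Borel sets} \label{secsets}
Theorem~\ref{measthm} shows that there are enough sets $D(\sigma)$ to detect
measures. The next theorem shows that there are enough of them to cover all the
common null sets.

\begin{theorem} \label{setthm}
Let $v$ and $w$ be rates such that $v(\xi) / w(\xi) \to 0$ as
$|\xi| \to \infty$. Let $E \subset \rea^d$ be a Borel set such that $\nu(E) = 0$
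for every measure $\nu$ with $\widehat\nu \lesssim w$. Then $E$ is $v$-thin. In
particular, there is a $G_\delta$-set $G$ and a measure $\sigma$ such that
	$$
	E \subset G \subset D(\sigma) \qquad \text{and} \qquad J_v(\sigma) < \infty.
	$$
\end{theorem}

\begin{corollary}
The formula \eqref{introeq2} holds for every Borel set $A \subset \rea^d$, and
$A$ is contained in a $G_\delta$-set of the same modified Fourier dimension.

\begin{proof}
If $A \subset D(\sigma)$ and $J_s(\sigma) < \infty$, then $\dimfm A \leq s$ by
Lemma~\ref{easylemma}. This gives the inequality $\leq$ in \eqref{introeq2}, and
there is nothing more to prove if $\dimfm A = d$. Otherwise, let
$\dimfm A < s < t < d$. Theorem~\ref{setthm} applies with $w = w_s$ and
$v = w_t$, and gives $A \subset G_t \subset D(\sigma_t)$ with
$J_t(\sigma_t) < \infty$. Letting $t$ decrease to $\dimfm A$ along a sequence
proves \eqref{introeq2}, and the intersection of the corresponding sets $G_t$ is
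the required $G_\delta$-set.
\end{proof}
\end{corollary}

For $\sigma$-compact $E$ the theorem follows from \eqref{capeq}, even with
$v = w$. We do not know whether $v = w$ is possible for all Borel sets. The
difficulty with Borel sets is to find one open set that is small for all the
measures at once. The following standard diagonal argument shows that weak-$*$
compactness of the family of measures is not enough for this.

\begin{example}
Let $C \subset \rea$ be the Cantor set, and let $V \subset C \times \rea^2$ be a
relatively open set whose sections $V_x$ run through all open subsets of
$\rea^2$. Let $E$ be the Borel set of points $(x, y)$ such that $x \in C$ and
$y$ is the smallest number in $[0, 1]$ with $(x, y) \notin V_x$. Then $E$ is null
for the length measure on each segment $\{ x \} \times [0, 1]$. But every open set
containing $E$ is some $V_x$, and must then contain all of
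$\{ x \} \times [0, 1]$.
\end{example}

What saves the situation is that measures with Fourier decay can be pasted
together with smooth partitions of unity. This will be exploited by means of a
game. The splitting of mass in the game, and the way in which a strategy for the
second player is turned into a covering, are taken from Martin's proof that
determinacy implies Lebesgue measurability \cite{martin2}. The new feature is
that the first player also chooses the measure, and may keep adjusting it during
the play. Two known theorems, from \cite{martin1} and \cite{fan}, will be needed.

\begin{theorem}[Martin] \label{martinthm}
Consider an infinite two-player game of perfect information, in which the set of
legal moves in each position is non-empty and countable. If the plays won by the
first player form a Borel set in the product topology, and the second player
wins all other plays, then one of the players has a winning strategy.
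\end{theorem}

\begin{theorem}[Fan] \label{fanthm}
Let $\mathcal{K}$ be a non-empty compact convex subset of a normed space, and
let $\Phi \colon \mathcal{K} \times \mathcal{K} \to \rea$ be lower
semicontinuous in the first variable and concave in the second. If
$\Phi(x, x) \leq c$ for all $x$, then there is some $x_0$ such that
$\Phi(x_0, y) \leq c$ for all $y$.
\end{theorem}

\subsection{The game}
Let $v$ and $w$ be as in Theorem~\ref{setthm}, let $E$ be a bounded Borel set
and let $\varepsilon > 0$ be rational.

Take a non-zero test function $\psi$ such that $1_E \leq \psi \leq 1$. For each
$k \geq 1$, take finitely many non-negative test functions $\theta_{k, i}$ whose
supports have diameter at most $2^{-k}$ and whose sum is $1$ on $\supp \psi$.
For a word $p = (i_1, \ldots, i_k)$ let
	$$
	\psi_p = \psi \, \theta_{1, i_1} \cdots \theta_{k, i_k},
	$$
and let $T_k$ be the set of words of length $k$ for which $\psi_p$ is not
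identically $0$. Then $T = \bigcup_{k \geq 0} T_k$ is a finitely branching tree,
and
	$$
	\psi_\emptyset = \psi, \qquad
	\psi_p = \sum_{q \text{ child of } p} \psi_q.
	$$
Along an infinite branch $b$, the supports of the $\psi_p$ decrease to a point
$\pi(b)$, and the map $\pi$ is continuous.

Let $\chi \geq 0$ be a test function that equals $1$ on $\supp \psi$, and let
$\mathcal{K}$ be the set of measures $\nu$ supported in $\supp \chi$ such that
$\| \nu \|_v \leq M_v(\chi)$. This set is convex and weak-$*$ compact, and it
contains $\chi\nu$ for every $\nu \in \mathcal{B}_v$. If a sequence in
$\mathcal{K}$ converges weak-$*$, then the Fourier transforms converge locally
uniformly, and since $v / w \to 0$ the sequence converges in $\| \cdot \|_w$.
Thus $\mathcal{K}$ is \emph{compact in the norm} $\| \cdot \|_w$, which is the
topology used on $\mathcal{K}$ from now on.

Choose a decreasing sequence $(\delta_k)_{k \geq 0}$ of positive numbers such that
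	\begin{equation} \label{deltaeq}
	\delta_k \sum_{p \in T_k \cup T_{k + 1}} M_w(\psi_p) \leq 2^{-k},
	\end{equation}
and let $\eta_p = \delta_k M_w(\psi_p)$ for $p \in T_k$. Let
$\mathcal{N}_k \subset \mathcal{K}$ be a finite set such that the open balls of
radius $\delta_k$ around its points cover $\mathcal{K}$. A finite or infinite
sequence $(\nu_0, \nu_1, \ldots)$ is called \emph{admissible} if
	$$
	\nu_k \in \mathcal{N}_k \qquad \text{and} \qquad
	\| \nu_{k + 1} - \nu_k \|_w \leq 2\delta_k
	$$
whenever the terms are defined. Every finite admissible sequence can be extended.

The game starts with the node $p_0 = \emptyset$ and the mass
$m_0 = \varepsilon$. Round $k = 0, 1, \ldots$ consists of two moves.
\begin{itemize}
\item
Player I chooses $\nu_k$ such that $(\nu_0, \ldots, \nu_k)$ is admissible,
together with a \emph{splitting} of $m_k$. This is a family of non-negative
rational numbers $a(q)$ with sum $m_k$, indexed by the children $q$ of $p_k$.
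\item
Player II chooses a child $p_{k + 1}$ of $p_k$ such that $a(p_{k + 1}) > 0$. The
new mass is $m_{k + 1} = a(p_{k + 1})$.
\end{itemize}
Player I wins if the branch $b = (p_k)$ satisfies $\pi(b) \in E$ and
	\begin{equation} \label{wineq}
	m_k \leq \nu_k(\psi_{p_k}) + \eta_{p_k} \qquad \text{for all } k,
	\end{equation}
and otherwise Player II wins. The winning condition is Borel, so
Theorem~\ref{martinthm} applies.

\begin{lemma} \label{onelemma}
If Player I has a winning strategy, then there is a measure $\kappa$ such that
$\widehat\kappa \lesssim w$ and $\kappa(E) \geq \varepsilon$.

\begin{proof}
Let $S \subset T$ be the subtree of nodes that Player II can reach against the
strategy. A node $p \in S \cap T_k$ determines all earlier moves, and therefore
the mass $m_k$ and the next measure $\nu_k$. Call these $m_p$ and $\nu_p$. For
$p \notin S$, let $m_p = 0$ and $\nu_p = \nu_{p^-}$, where $p^-$ is the parent
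of $p$. Since the strategy is winning,
	\begin{equation} \label{nodeeq}
	m_p \leq \nu_p(\psi_p) + \eta_p \qquad \text{for all } p \in T,
	\end{equation}
and $\pi$ maps every branch of $S$ into $E$. Each $m_p$ is the sum of $m_q$ over
the children $q$ of $p$, so these numbers define a measure on the branches of
$S$. Its image $\mu$ under $\pi$ satisfies $\mu(E) = \varepsilon$.

Now paste the measures $\nu_p$ together by setting
$\kappa_k = \sum_{p \in T_k} \psi_p \nu_p$. By Lemma~\ref{cutlemma},
admissibility and \eqref{deltaeq},
	$$
	\| \kappa_{k + 1} - \kappa_k \|_w =
	\bigg\| \sum_{q \in T_{k + 1}} \psi_q (\nu_q - \nu_{q^-}) \bigg\|_w
	\leq 2\delta_k \sum_{q \in T_{k + 1}} M_w(\psi_q) \leq 2^{1 - k}.
	$$
Thus the $\kappa_k$ are positive measures on $\supp \psi$ that form a Cauchy
sequence in $\| \cdot \|_w$. They therefore converge weak-$*$ to a measure
$\kappa$ with $\widehat\kappa \lesssim w$.

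Let $g \geq 0$ be continuous, and let $g_p$ be the minimum of $g$ on
$\supp \psi_p$. By uniform continuity, \eqref{nodeeq} and the bound
$\sum_{p \in T_k} \eta_p \leq 2^{-k}$,
	$$
	\mu(g) = \sum_{p \in T_k} g_p m_p + o(1)
	\leq \sum_{p \in T_k} g_p \nu_p(\psi_p) + o(1)
	\leq \kappa_k(g) + o(1)
	$$
as $k \to \infty$. Hence $\mu \leq \kappa$, and in particular
$\kappa(E) \geq \varepsilon$.
\end{proof}
\end{lemma}

\begin{lemma} \label{twolemma}
If Player II has a winning strategy, then there is an open set $U \supset E$
such that $\capa_v U \leq 4\varepsilon$.

\begin{proof}
Let $\tau$ be the strategy. The proof first produces a covering of $E$ for each
admissible sequence, then one that depends continuously on a measure in
$\mathcal{K}$, and finally one that works for all of $\mathcal{K}$.

Fix an infinite admissible sequence $\omega = (\nu_k)$. To each $p \in T_k$ will
be assigned a play of $k$ rounds, in which Player I uses
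$\nu_0, \ldots, \nu_{k - 1}$ and Player II follows $\tau$, and which ends at $p$
with some mass $m_p$. The empty play is assigned to the root. Suppose that the
play for $p \in T_k$ has been defined. For each child $q$ of $p$, let
	$$
	\beta(q) = \inf\{ a(q); \, a \text{ is a splitting of } m_p
	\text{ and $\tau$ answers $(\nu_k, a)$ by } q \},
	$$
where $\inf \emptyset = \infty$. If $\sum_q \beta(q) > m_p$, then there is a
splitting $a$ such that $a(q) < \beta(q)$ whenever $a(q) > 0$, and the answer of
$\tau$ to $(\nu_k, a)$ contradicts the definition of $\beta$. Thus
$\sum_q \beta(q) \leq m_p$. The play can therefore be extended by one round to
each child $q$, using a separate splitting for each, in such a way that
	\begin{equation} \label{supereq}
	\sum_{q \text{ child of } p} m_q \leq
	m_p + \frac{\varepsilon}{2^{k + 1} \, \# T_k}.
	\end{equation}
Make these choices by a fixed rule, so that they depend on $\omega$ only through
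$\nu_0, \ldots, \nu_k$.

Call $p \in T_k$ \emph{heavy} if $m_p > \nu_k(\psi_p) + \eta_p$, and let
$Z_\omega$ be the set of heavy nodes that have no heavy proper ancestor. Whether
a node in $T_k$ belongs to $Z_\omega$ depends only on $\nu_0, \ldots, \nu_k$.
Summing \eqref{supereq} over the proper ancestors of the nodes in an arbitrary
finite subset of $Z_\omega$ shows that
	\begin{equation} \label{antieq}
	\sum_{p \in Z_\omega} m_p \leq 2\varepsilon.
	\end{equation}
Let $u_\omega = \sum_{p \in Z_\omega} \psi_p$. For any $x$, the numbers
$\psi_p(x)$ define a measure of mass $\psi(x)$ on the branches of $T$. It is
concentrated on $\pi^{-1}(x)$, and $u_\omega(x)$ is the measure of the set of
branches that meet $Z_\omega$. The plays assigned along a branch $b$ combine to
an infinite play that Player II wins. If $\pi(b) \in E$ then \eqref{wineq} must
fail in this play, so $b$ meets $Z_\omega$. Hence
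	\begin{equation} \label{covereq}
	1_E \leq u_\omega \leq \psi.
	\end{equation}
If moreover $\nu \in \mathcal{K}$ satisfies $\| \nu - \nu_k \|_w \leq \delta_k$
for all $k$, then $\nu(\psi_p) \leq \nu_k(\psi_p) + \eta_p < m_p$ for
$p \in Z_\omega \cap T_k$ by Lemma~\ref{cutlemma}, and \eqref{antieq} gives
	\begin{equation} \label{smalleq}
	\nu(u_\omega) \leq 2\varepsilon.
	\end{equation}

Next, for each $k$ take a continuous partition of unity
$(\alpha_{k, \kappa})_{\kappa \in \mathcal{N}_k}$ on $\mathcal{K}$, such that
$\alpha_{k, \kappa}(\nu) = 0$ unless $\| \nu - \kappa \|_w < \delta_k$. Given
$\nu \in \mathcal{K}$, choose the terms of $\omega = (\nu_k)$ independently at
random, with $\nu_k = \kappa$ having probability $\alpha_{k, \kappa}(\nu)$.
Almost surely $\| \nu - \nu_k \|_w < \delta_k$ for all $k$, and then $\omega$ is
admissible. Let $c_p(\nu)$ be the probability that $p \in Z_\omega$. It is a
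finite sum of finite products of the numbers $\alpha_{k, \kappa}(\nu)$, and is
thus continuous in $\nu$. The expectation of $u_\omega$ is the lower
semicontinuous function
	$$
	u^\nu = \sum_{p \in T} c_p(\nu) \psi_p,
	$$
which satisfies $1_E \leq u^\nu \leq \psi$ and $\nu(u^\nu) \leq 2\varepsilon$ by
\eqref{covereq} and \eqref{smalleq}.

Finally, consider
	$$
	\Phi(\nu, \nu') = \nu'(u^\nu) = \sum_{p \in T} c_p(\nu) \, \nu'(\psi_p).
	$$
It is finite and affine in $\nu'$, and it is lower semicontinuous in $\nu$ since
the terms are continuous and non-negative. By Theorem~\ref{fanthm}, one of the
functions $u = u^\nu$ satisfies $\nu'(u) \leq 2\varepsilon$ for \emph{all}
$\nu' \in \mathcal{K}$. The set $U = \{ u > 1/2 \}$ is open and contains $E$.
Since $\chi u = u$, every $\kappa \in \mathcal{B}_v$ satisfies
	$$
	\kappa(U) \leq 2\kappa(u) = 2(\chi\kappa)(u) \leq 4\varepsilon,
	$$
as required.
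\end{proof}
\end{lemma}

\subsection{Proof of Theorem~\ref{setthm}}
It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{setthm}]
Countable unions of $v$-thin sets are $v$-thin, so it may be assumed that $E$ is
bounded. By Lemma~\ref{onelemma} and the assumption on $E$, there is no
$\varepsilon$ for which Player I has a winning strategy. By
Theorem~\ref{martinthm}, Player II then has one for every rational
$\varepsilon > 0$, so $E$ is $v$-thin by Lemma~\ref{twolemma}. The last
statement follows from Lemma~\ref{thinlemma}.
\end{proof}

\section{Signed measures} \label{secsigned}
Positivity of $\nu$ entered Lemma~\ref{easylemma} through Fatou's lemma. The
following theorem shows that the lemma is false for signed measures, for every
power rate $w_s$ with $0 < s < d$, since by \eqref{introeq2} the set $K$ below
lies in a set $D(\sigma)$ with $J_s(\sigma) < \infty$.

\begin{theorem} \label{signedthm}
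For every $\eta \in (0, 1)$ there is a compact set $K \subset [0, 1]^d$ with
$\dimfm K = 0$ and a real signed measure $\rho$ supported on $K$, such that
	$$
	1 - \eta \leq \rho(K) \leq |\rho|(K) \leq 1 + \eta
	$$
and $\widehat\rho(\xi) \lesssim |\xi|^{-s/2}$ for all $s \in [0, d)$.
\end{theorem}

No exponent $s > d$ is possible, since $\lambda(K) = 0$ and hence
$\widehat\rho \notin L^2$.

The measure will be an infinite product of functions $H(X)$, where $X$ is a
Gaussian trigonometric polynomial and $H$ is supported far from the origin. A
positive measure with Fourier decay gives little mass to the set where $X$ is
large, by Chebyshev's inequality. A signed measure can live on that set and
still give $X$ any prescribed number of Gaussian moments. The use of a signed
measure with prescribed moments comes from Kahane's lemma, as applied by Lev and
Olevskii \cite{LO}. Here the total variation has to stay close to $1$, which is
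possible because the Gaussian distribution has unbounded support.

\subsection{Two lemmas on Gaussian variables}
Let $Y$ be a standard Gaussian variable and $\gamma$ its density. The negative
part of a function $h$ is denoted by $h^- = \max(-h, 0)$.

\begin{lemma} \label{momentlemma}
For all $M, \varepsilon > 0$ and every integer $\ell \geq 1$, there is a test
function $H$ supported in $[M, \infty)$ such that
	$$
	\expe H(Y) = 1, \qquad \expe H^-(Y) \leq \varepsilon, \qquad
	\expe H^{(m)}(Y) = 0 \quad \text{for } 1 \leq m \leq \ell.
	$$

\begin{proof}
Let $u_0$ be a smooth probability density supported in $[M, M + 1]$. As the
monomials are linearly independent on $[1, 2]$, there are test functions
$\varphi_1, \ldots, \varphi_\ell$ supported there such that
$\int y^j \varphi_m(y) \intd{y}$ is $1$ for $j = m$ and $0$ for the other
$j \in \{ 0, \ldots, \ell \}$. For $R \geq M$, let
	$$
	u(y) = u_0(y) + \sum_{m = 1}^\ell \frac{c_m}{R^{m + 1}} \,
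	\varphi_m\left( \frac{y}{R} \right), \qquad
	c_m = \int y^m (\gamma(y) - u_0(y)) \intd{y}.
	$$
Then $u$ and $\gamma$ have the same moments of orders $0, \ldots, \ell$. The sum
has $L^1$-norm $O(1 / R)$, so $\lambda(u^-) \leq \varepsilon$ if $R$ is large.
Let $H = u / \gamma$. The first two properties are clear. For
$1 \leq m \leq \ell$, write $(-1)^m \gamma^{(m)} = P_m \gamma$ with $P_m$ a
polynomial of degree $m$. Integration by parts gives
	$$
	\expe H^{(m)}(Y) = \lambda(P_m u) = \lambda(P_m \gamma)
	= (-1)^m \lambda\big(\gamma^{(m)}\big) = 0,
	$$
which is the third property.
\end{proof}
\end{lemma}

\begin{lemma} \label{gausslemma}
Let $G \colon \rea \to \rea$ be smooth and bounded with bounded derivatives of
all orders, and suppose that $\expe G^{(m)}(Y) = 0$ for $0 \leq m \leq \ell$.
Let $Y_1, \ldots, Y_N$ be jointly Gaussian standard variables such that
$|\expe Y_1 Y_j| \leq \delta$ for $j \geq 2$. Then
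	$$
	\left| \expe G(Y_1) \cdots G(Y_N) \right| \leq C \delta^{\ell + 1},
	$$
where $C$ depends only on $G$, $N$ and $\ell$.

\begin{proof}
Let $V = (Y_1, \ldots, Y_N)$. Let $V'$ be a centred Gaussian vector, independent
of $V$, whose covariances are those of $V$ except that its first coordinate is
independent of the others. Set
	$$
	V_t = \sqrt{t} \, V + \sqrt{1 - t} \, V', \qquad
	\Psi(y) = \prod_{j = 1}^N G(y_j), \qquad
	\mathcal{L} = \sum_{j = 2}^N (\expe Y_1 Y_j) \, \partial_1 \partial_j.
	$$
Gaussian integration by parts gives the usual interpolation formula
$\frac{\mathrm{d}}{\mathrm{d}t} \expe \Psi(V_t) = \expe (\mathcal{L}\Psi)(V_t)$,
and the same with any derivative of $\Psi$ in place of $\Psi$. Thus
$F(t) = \expe \Psi(V_t)$ is smooth on $[0, 1]$, with
$F^{(m)}(t) = \expe (\mathcal{L}^m \Psi)(V_t)$. The function $\mathcal{L}^m \Psi$
is $G^{(m)}(y_1)$ times a function of the other variables, so $F^{(m)}(0) = 0$
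for $m \leq \ell$ by independence. Since
$|\mathcal{L}^{\ell + 1} \Psi| \leq C \delta^{\ell + 1}$, Taylor's formula gives
$|F(1)| \leq C \delta^{\ell + 1}$.
\end{proof}
\end{lemma}

\subsection{Proof of Theorem~\ref{signedthm}}
The next lemma supplies the factors of the product. Functions on
$\tor^d = \rea^d / \inte^d$ are identified with periodic functions on $\rea^d$,
and for them $\widehat h(k)$ denotes the Fourier coefficient at $k \in \inte^d$.

\begin{lemma} \label{blocklemma}
For every $\varepsilon \in (0, 1/2)$ there is a smooth real function $h$ and a
trigonometric polynomial $f \geq 0$ on $\tor^d$, such that $f \geq 1$ on
$\supp h$ and
\begin{enumerate}[i)]
\item
$\int_{\tor^d} h^-(x) \intd{x} \leq \varepsilon$,
\item
$\sum_k |\widehat f(k)| (1 + |k|)^{-\varepsilon} \leq \varepsilon$,
\item
the function $g = h - 1$ satisfies
$|\widehat g(k)| \leq \varepsilon (1 + |k|)^{-d/2 + \varepsilon}$ for all
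$k \in \inte^d$.
\end{enumerate}

\begin{proof}
Fix an integer $q > 4d / \varepsilon$, and let $p = q + 2$, $\ell = pdq$ and
$M = \sqrt{12 / \varepsilon}$. Take $H$ from Lemma~\ref{momentlemma} with
$\varepsilon / 4$ in place of $\varepsilon$, and let $G = H - 1$. Let $L$ be a
large integer, and set $n = L^4$ and $R = L^q$. Implied constants in this proof
do not depend on $L$ or $k$.

Let $\xi_1, \ldots, \xi_n$ be uniformly distributed in $\{ 1, \ldots, R \}^d$
and let $a_j, b_j$ be standard Gaussian variables, all independent. Define
	$$
	X(x) = \frac{1}{\sqrt{n}} \sum_{j = 1}^n
	\big( a_j \cos(2\pi \xi_j \cdot x) + b_j \sin(2\pi \xi_j \cdot x) \big),
	$$
and let $h = H(X)$ and $f = X^2 / M^2$. Then $f \geq 1$ on $\supp h$.
Conditionally on the $\xi_j$, the variables $X(x)$ are jointly Gaussian and
standard, and the covariance of $X(x)$ and $X(y)$ is $r(x - y)$, where
	$$
	r(x) = \frac{1}{n} \sum_{j = 1}^n \cos(2\pi \xi_j \cdot x).
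	$$
It will be shown that for large $L$ each of \emph{i)} and \emph{ii)} fails with
probability at most $1/4$, and that \emph{iii)} fails with probability tending
to $0$. This proves the lemma.

\emph{i) } The integral has expectation $\expe H^-(Y) \leq \varepsilon / 4$, so
Markov's inequality applies.

\emph{ii) } With $z_j = (a_j - i b_j) / 2$, the sum is at most
	$$
	\frac{2}{M^2 n} \sum_{j, j'} |z_j| |z_{j'}|
	\left( (1 + |\xi_j + \xi_{j'}|)^{-\varepsilon} +
	(1 + |\xi_j - \xi_{j'}|)^{-\varepsilon} \right).
	$$
Here $\expe |z_j|^2 = 1/2$. For $j \neq j'$, conditioning on $\xi_{j'}$ and
looking at the first coordinate shows that
$\expe (1 + |\xi_j \pm \xi_{j'}|)^{-\varepsilon} \lesssim R^{-\varepsilon}$. The
expectation of the sum is thus at most $(2 + O(n R^{-\varepsilon})) / M^2$. Since
$q\varepsilon > 4$, this is less than $3 / M^2 = \varepsilon / 4$ for large $L$,
and Markov's inequality applies again.

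\emph{iii) } Let $W = \{ x \in \tor^d; \, |r(x)| > 1 / L \}$. If some coordinate
of $x$ has distance at least $L / R$ from $\inte$, then summing a geometric
series gives $|\expe r(x)| \leq 1 / (2L)$, and by Hoeffding's inequality the
probability that $x \in W$ is at most $2e^{-L^2 / 8}$. Hence
	$$
	\expe \lambda(W) \leq (2L / R)^d + 2e^{-L^2 / 8} \lesssim L^{-d(q - 1)},
	$$
so that $\lambda(W) \leq L^{-d(q - 2)}$ with probability tending to $1$. For the
rest of the proof, condition on frequencies $\xi_j$ for which this holds.

For any $k \in \inte^d$,
	$$
	\expe |\widehat g(k)|^{2p} \leq \int_{(\tor^d)^{2p}}
	\bigg| \expe \prod_{j = 1}^{2p} G(X(x_j)) \bigg|
	\intd{x_1} \cdots \intd{x_{2p}}.
	$$
Form a graph on $\{ 1, \ldots, 2p \}$ by joining distinct $j$ and $j'$ when
$x_j - x_{j'} \in W$. If the graph has an isolated vertex, then the integrand is
$\lesssim L^{-\ell}$ by Lemma~\ref{gausslemma}. Otherwise the graph contains a
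forest with at least $p$ edges. For a given such forest, integrating out one
leaf at a time shows that the set of $(x_j)$ whose graph contains it has measure
at most $\lambda(W)^p$. As $G$ is bounded and the number of forests depends only
on $p$,
	$$
	\expe |\widehat g(k)|^{2p} \lesssim L^{-\ell} + \lambda(W)^p
	\lesssim L^{-pd(q - 2)}.
	$$
The probability that $|\widehat g(k)| > L^{-d(q - 3) / 2}$ is therefore
$\lesssim L^{-pd}$. There are $\lesssim L^{d(q + 1)}$ frequencies with
$|k| \leq L^{q + 1}$, and $p = q + 2$, so with probability tending to $1$,
	$$
	|\widehat g(k)| \leq L^{-d(q - 3) / 2}
	\qquad \text{whenever } |k| \leq L^{q + 1}.
	$$
Since $(q + 1)(d / 2 - \varepsilon) < d(q - 3) / 2$, this gives \emph{iii)} for
these $k$ when $L$ is large.

For the remaining frequencies, let $m = d(q + 1) + 1$ and let $\partial$ denote
differentiation in any one coordinate. Then $\partial^m g$ is a sum of a bounded
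number of terms $H^{(j)}(X) \, \partial^{m_1} X \cdots \partial^{m_j} X$ with
$m_1 + \cdots + m_j = m$. Each $\partial^{m_i} X(x)$ is a centred Gaussian
variable with standard deviation at most $(2\pi R)^{m_i}$, so
$\expe \| \partial^m g \|_{L^1} \lesssim R^m$ by H\"older's inequality. With
probability tending to $1$, all $d$ of these norms are at most $L R^m$. In that
case, for $|k| > L^{q + 1}$,
	$$
	|\widehat g(k)| \lesssim \frac{L^{1 + qm}}{|k|^m}
	\leq |k|^{-(m - 1) / (q + 1)} = |k|^{-d}.
	$$
This gives \emph{iii)} for these $k$ as well when $L$ is large.
\end{proof}
\end{lemma}

The factors are multiplied together in the manner of Kaufman \cite{kaufman}.

\begin{proof}[Proof of Theorem~\ref{signedthm}]
For each $\varepsilon$, fix $h_\varepsilon$, $g_\varepsilon$ and $f_\varepsilon$
as in Lemma~\ref{blocklemma}. Let $P$ be a test function supported in
$(0, 1)^d$. Since $1 + |\xi| \leq (1 + |k|)(1 + |\xi - k|)$, property
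\emph{iii)} gives
	$$
	\big| \widehat{P h_\varepsilon}(\xi) - \widehat P(\xi) \big|
	= \bigg| \sum_k \widehat{g_\varepsilon}(k) \widehat P(\xi - k) \bigg|
	\leq \varepsilon C_P (1 + |\xi|)^{-d/2 + \varepsilon},
	$$
where $C_P = \sup_\xi \sum_k (1 + |\xi - k|)^{d/2} |\widehat P(\xi - k)|$ is
finite. By \emph{i)} and \emph{iii)}, the $L^1(\tor^d)$-norm of $h_\varepsilon$
is at most $1 + 3\varepsilon$, and its Fourier coefficients tend to those of the
constant $1$ as $\varepsilon \to 0$. Hence $h_\varepsilon$ tends weak-$*$ to
Lebesgue measure on $\tor^d$, and so does
$|h_\varepsilon| = h_\varepsilon + 2h_\varepsilon^-$. In particular
$\lambda(|P h_\varepsilon|) \to \lambda(|P|)$.

Let $P_0$ be a smooth probability density supported in $(0, 1)^d$. By what was
just shown, numbers $\varepsilon_j \to 0$ can be chosen one after another so
that the functions $P_j = P_{j - 1} h_{\varepsilon_j}$ satisfy
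	\begin{align*}
	\big| \widehat{P_j}(\xi) - \widehat{P_{j - 1}}(\xi) \big| &\leq
	2^{-j} \eta \, (1 + |\xi|)^{-d/2 + \varepsilon_j}, \\
	\lambda(|P_j|) &\leq \lambda(|P_{j - 1}|) + 2^{-j} \eta
	\end{align*}
for all $j \geq 1$. Then $P_j \lambda$ converges weak-$*$ to a signed measure
$\rho$ that is supported on $K = \bigcap_j \supp P_j$, has total variation at
most $1 + \eta$ and satisfies $\widehat\rho(0) \geq 1 - \eta$. Given
$s \in [0, d)$, take $j_0$ such that $\varepsilon_j \leq (d - s) / 2$ for
$j > j_0$. Then
	$$
	|\widehat\rho(\xi)| \leq \big| \widehat{P_{j_0}}(\xi) \big| +
	(1 + |\xi|)^{-s/2} \lesssim |\xi|^{-s/2}.
	$$

Finally, let $\nu$ be a positive measure such that
$|\widehat\nu(\xi)| \leq C(1 + |\xi|)^{-a}$ for some $a > 0$. The function
$f_{\varepsilon_j}$ is non-negative and at least $1$ on $K$, so by \emph{ii)},
	$$
	\nu(K) \leq \nu(f_{\varepsilon_j})
	= \sum_k \widehat{f_{\varepsilon_j}}(k) \, \widehat\nu(-k)
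	\leq C \varepsilon_j
	$$
as soon as $\varepsilon_j \leq a$. Thus $\nu(K) = 0$, and it follows that
$\dimfm K = 0$.
\end{proof}

\section{Stability of the Fourier dimension} \label{secstab}
The sets of small modified Fourier dimension are the exceptional sets in the
following stability theorem. Its proof combines the arguments for Theorem~2 and
Proposition~5 of \cite{EPS}, the second of which is attributed there to the
referee.

\begin{theorem} \label{stabthm}
Let $A$ be the union of finitely or countably many Borel sets $A_k$. Let $F_k$
be $F_\sigma$-sets, let $G \subset \bigcup_k F_k$ be a $G_\delta$-set, and put
	$$
	N = (A \setminus G) \cup \bigcup_k \big( (A \cap F_k) \setminus A_k \big).
	$$
Then
	$$
	\dimf A \leq \max\Big( \sup_k \, \dimf A_k, \, \dimfm N \Big).
	$$

\begin{proof}
Let $\mu \in \probs(A)$ satisfy $\dimf \mu > \dimfm N$. Then $\mu(N) = 0$, so
the $G_\delta$-set $S = G \cap \supp \mu$ has full measure. It is covered by
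countably many closed sets, each contained in some $F_k$. By Baire's theorem in
$S$, there is an index $k$ and an open set $V$ such that
$\emptyset \neq V \cap S \subset F_k$. Almost every point of $V$ lies in
$(A \cap S) \setminus N$, and hence in $A_k$. Since $V$ meets $\supp \mu$, there
is a test function $\chi \geq 0$ supported in $V$ with $\mu(\chi) = 1$. Then
$\chi\mu \in \probs(A_k)$, so $\dimf A_k \geq \dimf \mu$ by
Lemma~\ref{cutlemma}.
\end{proof}
\end{theorem}

Theorem~2 of \cite{EPS} is obtained by letting $F_k$ be the complement of the
closure of $\bigcup_{j \neq k} A_j$, and $G = \bigcup_k F_k$. Other choices
remove the need for the sets to be separated.

\begin{corollary} \label{stabcor}
If $A$ is both an $F_\sigma$-set and a $G_\delta$-set, then
	$$
	\dimf(A \cup B) = \max(\dimf A, \, \dimf B)
	$$
for every Borel set $B$.

\begin{proof}
Apply Theorem~\ref{stabthm} to the sets $A$ and $B$, with $F_1 = A$,
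$F_2 = A^c$ and $G = \rea^d$. Then $N$ is empty, which gives the inequality
$\leq$. The other one is monotonicity.
\end{proof}
\end{corollary}

The last example shows that neither half of the assumption on $A$ can be
dropped, even if the other half is assumed for $B$ too. The idea of sorting
points by the parity of the last scale at which a rare event occurs is
Ekstr\"om's \cite{ekstrom}.

\begin{example} \label{splitex}
Let $w$ be any positive function that tends to $0$ at infinity. It will be shown
that there are disjoint $F_\sigma$-sets $B_0, B_1 \subset \rea^d$ such that
every $\mu \in \probs(\rea^d)$ with $\widehat\mu \lesssim w$ satisfies
	\begin{equation} \label{spliteq}
	\mu(B_0) > 0, \qquad \mu(B_1) > 0, \qquad \mu(B_0 \cup B_1) = 1.
	\end{equation}

For $k \geq 1$, let $\varepsilon_k = 4^{-k^2}$ and take a positive integer $n_k$
such that $w(\xi) \leq \varepsilon_k / k$ for $|\xi| \geq n_k$. Define the open
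sets $U_0 = \rea^d$ and
	$$
	U_k = \{ x \in \rea^d; \, \dist(n_k x_1, \inte) < \varepsilon_k \},
	$$
and for $i = 0, 1$ let
	$$
	B_i = \bigcup_{k \equiv i \ (\mathrm{mod}\ 2)}
	\bigg( U_k \setminus \bigcup_{j > k} U_j \bigg).
	$$
These are disjoint $F_\sigma$-sets, and the complement of their union consists
of the points that lie in infinitely many $U_k$.

For $a \in (0, 1/2]$, the periodic function
$\Delta_a(t) = \max(0, 1 - \dist(t, \inte) / a)$ has mean $a$, and its Fourier
coefficients are non-negative with sum $1$. If $|\widehat\mu| \leq Cw$, it
follows that
	$$
	\left| \int \Delta_a(n_k x_1) \intd{\mu}(x) - a \right|
	\leq \frac{C \varepsilon_k}{k}.
	$$
The indicator function of $U_k$ lies between $\Delta_{\varepsilon_k}(n_k x_1)$
and $2\Delta_{2\varepsilon_k}(n_k x_1)$, so
	$$
	\varepsilon_k / 2 \leq \mu(U_k) \leq 5\varepsilon_k
	$$
for all large $k$. The Borel--Cantelli lemma now gives $\mu(B_0 \cup B_1) = 1$.
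Moreover,
	$$
	\mu\bigg( U_k \setminus \bigcup_{j > k} U_j \bigg) \geq
	\frac{\varepsilon_k}{2} - 5 \sum_{j > k} \varepsilon_j > 0
	$$
for all large $k$ of either parity, which proves \eqref{spliteq}.

Take $w(\xi) = 1 / \log(2 + |\xi|)$. Then \eqref{spliteq} holds for every
probability measure of positive Fourier dimension, so the $F_\sigma$-sets $B_0$,
$B_1$ and the $G_\delta$-sets $B_0^c$, $B_1^c$ all have Fourier dimension $0$.
Nevertheless,
	$$
	\dimf(B_0 \cup B_1) = d \qquad \text{and} \qquad
	B_0 \cup B_0^c = B_0^c \cup B_1^c = \rea^d.
	$$
In particular, every Borel set $A$ is the union of the two sets $A \cap B_0$ and
$A \setminus B_0$, neither of which carries a measure of positive Fourier
dimension.
\end{example}

\begin{thebibliography}{99}

\bibitem{CH}
T.~Cai and K.~Hambrook.
\newblock On the exact Fourier dimension of sets of well-approximable matrices.
\newblock arXiv:2403.19410.

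\bibitem{ekstrom}
F.~Ekstr\"om.
\newblock The Fourier dimension is not finitely stable.
\newblock arXiv:1410.3420.

\bibitem{EPS}
F.~Ekstr\"om, T.~Persson, and J.~Schmeling.
\newblock On the Fourier dimension and a modification.
\newblock {\em J. Fractal Geom.}, 2:309--337, 2015.
\newblock Statements are numbered as in arXiv:1406.1480.

\bibitem{fan}
K.~Fan.
\newblock A minimax inequality and applications.
\newblock In {\em Inequalities III}, pages 103--113. Academic Press, 1972.

\bibitem{kaufman}
R.~Kaufman.
\newblock On the theorem of Jarn\'{\i}k and Besicovitch.
\newblock {\em Acta Arith.}, 39:265--267, 1981.

\bibitem{LV}
R.~Le\'on and V.~Vergara.
\newblock Weighted Fourier capacities and Frostman restriction estimates.
\newblock arXiv:2610.20800.

\bibitem{LO}
N.~Lev and A.~Olevskii.
\newblock Wiener's `closure of translates' problem and Piatetski-Shapiro's
uniqueness phenomenon.
\newblock {\em Ann. of Math.}, 174:519--541, 2011.

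\bibitem{lyons}
R.~Lyons.
\newblock Fourier--Stieltjes coefficients and asymptotic distribution modulo 1.
\newblock {\em Ann. of Math.}, 122:155--170, 1985.

\bibitem{martin1}
D.~A. Martin.
\newblock Borel determinacy.
\newblock {\em Ann. of Math.}, 102:363--371, 1975.

\bibitem{martin2}
D.~A. Martin.
\newblock A simple proof that determinacy implies Lebesgue measurability.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino}, 61:393--397, 2003.

\bibitem{yan}
J.-A. Yan.
\newblock Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$.
\newblock In {\em S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math.
784, pages 220--222. Springer, 1980.

\end{thebibliography}
\end{document}
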